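\documentclass[11pt,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center} \Large\bf
A short proof of the kernel formula for \\
multiple orthogonal polynomials of mixed type
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Daems and Kuijlaars expressed the Christoffel-Darboux kernel $K(x,y)$
for multiple orthogonal polynomials of mixed type through the solution
$Y$ of a Riemann-Hilbert problem. We give a short proof of their
theorem. For fixed $y$, the polynomials that make up $(x-y)K(x,y)$,
completed by Cauchy transforms, form a constant linear combination of
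the rows of $Y$. Reading off the coefficients at the point $y$ gives the
theorem, and reading them off at infinity gives the Christoffel-Darboux
formula. The proof uses no information on the entries of $Y^{-1}$, no
recurrence relation, and no smoothness of the weights.
\end{abstract}

\section{Introduction}

Riemann-Hilbert problems entered the theory of orthogonal polynomials
with the work of Fokas, Its and Kitaev \cite{FIK}. Their $2\times 2$
problem was carried over to multiple orthogonal polynomials of types I
and II in \cite{VAGK}. Daems and Kuijlaars \cite{DK2} then treated the
polynomials of mixed type, which depend on two row vectors of weights
$\vec w_1$ and $\vec w_2$, of lengths $p$ and $q$. In that case the
solution $Y$ is a square matrix of size $p+q$.

The main theorem of their paper \cite[Theorem 4.3]{DK2} says that the
associated reproducing kernel is
\begin{align} \label{main}
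K(x,y)=\frac{1}{2\pi i(x-y)}
\begin{bmatrix} \vec 0 & \vec w_2(y)\end{bmatrix}
Y_+^{-1}(y)\,Y_+(x)
\begin{bmatrix} \vec w_1(x) & \vec 0\end{bmatrix}^t .
\end{align}
Written out in entries, this is a Christoffel-Darboux formula with $p+q$
terms. It contains the classical formula and the formulas of
\cite{BK,DK1} for $p=1$. For Gaussian weights, $K$ is the correlation
kernel of non-intersecting Brownian motions, and (\ref{main}) is the
starting point for their asymptotic analysis.

The proof in \cite{DK2} is a verification. A second Riemann-Hilbert
problem is solved to find the entries of $Y^{-1}$. Divided differences
and contour integration then show that the right-hand side of
(\ref{main}) is the kernel of the correct projection. The shortest
earlier proof that we know is due to Delvaux
\cite[Lemma 2.3 and Proposition 2.4]{Del}, who allows matrix weights of
any rank; see also \cite[Section 4.6]{DuK}. It too starts from the
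right-hand side. One shows that it is built from polynomials of the
correct degrees in both variables, that it has the reproducing property,
and that these facts determine it. The Christoffel-Darboux formula has
also been derived from a Gauss-Borel factorization of the moment matrix
\cite{AFM} and, for $p=1$, from recurrence relations \cite{VA}. These
two approaches assume normality along a whole sequence of multi-indices,
and to reach (\ref{main}) one must still identify the entries of
$Y^{-1}$.

We start from the left-hand side. Fix $y$, write
$K(x,y)=B(x)\vec w_1(x)^t$ with a row vector $B$ of polynomials, and
consider
\begin{align} \label{idea}
R(z)=\begin{bmatrix} (z-y)B(z) & \displaystyle\frac{1}{2\pi i}\int
\frac{s-y}{s-z}\,K(s,y)\,\vec w_2(s)\,ds\end{bmatrix}.
\end{align}
This row vector has the same jump as $Y$. By the reproducing property of
$K$, its entries obey the same bounds at infinity as the columns of $Y$.
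Hence $R=cY$ with a constant row vector $c$. At $z=y$ the fraction
disappears, and the reproducing property gives
$2\pi i\,R_+(y)=\begin{bmatrix}\vec 0&\vec w_2(y)\end{bmatrix}$. This
determines $c$, and putting $z=x$ gives (\ref{main}).

Since $y$ stays fixed, nothing has to be proved about the dependence on
$y$, and there is no candidate kernel to be checked. The step $R=cY$
comes from the same dimension count that shows that $Y$ exists.

For $p=q=1$ our starting point is the classical fact that $(x-y)$ times
the polynomial kernel is a quasi-orthogonal polynomial; see \cite{Chi}
for this notion. The space $V$ of section 3 is the mixed type analogue
of the space of quasi-orthogonal polynomials. Such null spaces of
rectangular Hankel matrices are a standard tool for inverting Hankel
matrices \cite{HR}; see \cite{LBC} for inversion in the mosaic case. The
relation between the last $q$ entries of (\ref{idea}) and
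$Y^{-1}(y)Y(z)$ occurs in \cite[Theorem 1.5]{Del}, where the kernel is
defined by the Riemann-Hilbert expression. So the formulas in this paper
are known. Our contribution is their derivation from (\ref{idea}).

Section 2 has the definitions and section 3 the construction of $Y$. We
prove (\ref{main}) in section 4 and the Christoffel-Darboux formula in
section 5. In section 6 we check the hypotheses for Brownian motions. No
result of \cite{DK2} is used in the proofs.

\section{Multiple orthogonal polynomials of mixed type}

\subsection{Definitions}

Let $\vec w_1=(w_{1,1},\ldots,w_{1,p})$ and
$\vec w_2=(w_{2,1},\ldots,w_{2,q})$ be row vectors of weights, that is,
of non-negative functions on $\mathbb R$ with finite moments. The index
$k$ always runs from $1$ to $p$, and $l$ from $1$ to $q$. The linear
form of a row vector $A=(A_1,\ldots,A_p)$ of polynomials is
\[ Q_A=A\,\vec w_1^{\,t}=\sum_{k} A_k w_{1,k}. \]
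For multi-indices $\vec n=(n_1,\ldots,n_p)$ and
$\vec m=(m_1,\ldots,m_q)$ we put
\[
F_{\vec n}=\operatorname{span}\{x^jw_{1,k} \mid 0\le j<n_k\},\qquad
G_{\vec m}=\operatorname{span}\{x^jw_{2,l} \mid 0\le j<m_l\}.
\]
We write $|\vec n|=\sum_k n_k$, we denote standard basis vectors by
$\vec e_j$, and $f\perp g$ means $\int fg\,dx=0$.

\begin{definition}[\cite{DK2}] \label{defmop}
Let $|\vec n|=|\vec m|+1$. The entries of $A$ are multiple orthogonal
polynomials of mixed type for $(\vec n,\vec m)$ if $\deg A_k<n_k$ for
all $k$ and $Q_A\perp G_{\vec m}$. The form $Q_A$ is denoted by
\begin{itemize}
\item $Q^{(I,l)}_{\vec n,\vec m}$ if $\int Q_A(x)x^{m_l}w_{2,l}(x)dx=1$,
\item $Q^{(II,k)}_{\vec n,\vec m}$ if $A_k$ is monic of degree $n_k-1$.
\end{itemize}
A tilde marks the forms obtained when $\vec w_1$ and $\vec w_2$ change
places.
\end{definition}

These normalized forms will not be needed until section 5.

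\subsection{Assumptions}

From here on we work under the hypotheses of \cite[Theorem 4.3]{DK2}.
All $n_k$ and $m_l$ are positive, $|\vec n|=|\vec m|=n$, and
\begin{align} \label{hyp}
F_{\vec n},\,G_{\vec m}\subset L^2(\mathbb R),\qquad
\dim F_{\vec n}=\dim G_{\vec m}=n,\qquad
F_{\vec n}\cap G_{\vec m}^{\perp}=\{0\}.
\end{align}
An element of $F_{\vec n}$ or $G_{\vec m}$ thus determines its
polynomial coefficients, and with them its value at every point.
Moreover,
\begin{align} \label{vanish}
\text{if $\deg B_k<n_k$ for all $k$ and $Q_B\perp G_{\vec m}$, then $B=0$.}
\end{align}
Taking real and imaginary parts shows that (\ref{vanish}) also holds for
complex coefficients, which we allow from now on.

The functions $x^jw_{1,k}w_{2,l}$ are integrable for $j\le n_k+m_l-2$ by
(\ref{hyp}). We assume this also for $j=n_k+m_l-1$. This is implicit in
\cite{DK2}, and it is no restriction, because it holds whenever the
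Riemann-Hilbert problem has a solution (Remark \ref{moment}).

\section{The Riemann-Hilbert problem}

\subsection{The rows of the solution}

Put $W=\vec w_1^{\,t}\vec w_2$ and
$D(z)=\diag(z^{n_1},\ldots,z^{n_p},z^{-m_1},\ldots,z^{-m_q})$. The
problem of \cite{DK2} asks for a square matrix $Y$ of size $p+q$ with
\begin{enumerate}
\item[(1)] $Y$ analytic in $\mathbb C\setminus\mathbb R$,
\item[(2)] $Y_+=Y_-J$ on $\mathbb R$, where
$J=\begin{bmatrix} I_p & W\\ 0& I_q\end{bmatrix}$,
\item[(3)] $Y(z)=(I+O(1/z))D(z)$ as $z\to\infty$.
\end{enumerate}
Here $Y_\pm(x)=\lim_{\varepsilon\downarrow0}Y(x\pm i\varepsilon)$. For a
row vector $A$ of polynomials with $\deg A_k\le n_k$ we define
\begin{align} \label{hat}
\widehat A(z)=\begin{bmatrix} A(z) & \displaystyle\frac{1}{2\pi i}
\int\frac{Q_A(s)\,\vec w_2(s)}{s-z}\,ds\end{bmatrix},
\qquad z\in\mathbb C\setminus\mathbb R.
\end{align}
As usual, the first $p$ entries of a row of $Y$ have no jump, so by (3)
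and Liouville's theorem they form such a vector $A$. The last $q$
entries vanish at infinity and have the additive jump
$AW=Q_A\vec w_2$, so they are given by the Sokhotski-Plemelj formula.
Therefore
\begin{align} \label{weak}
\text{each row of $Y$ has the form (\ref{hat}), and }
\lim_{t\to+\infty}Y(it)D(it)^{-1}=I.
\end{align}
We use nothing else about $Y$, and we call any matrix satisfying
(\ref{weak}) a solution. This includes the solutions of (1)--(3), and it
remains meaningful for rough weights.

Let $V$ be the space of all $A$ with $\deg A_k\le n_k$ and
\begin{align} \label{defV}
\int Q_A(s)\,s^jw_{2,l}(s)\,ds=0
\qquad\text{for } 0\le j\le m_l-2 \text{ and all } l.
\end{align}
For $A\in V$ define the row vector $\lambda(A)\in\mathbb C^{p+q}$ by
\begin{align} \label{deflambda}
\begin{aligned}
\lambda_k(A)&=\text{the coefficient of $z^{n_k}$ in $A_k(z)$},\\
\lambda_{p+l}(A)&=-\frac{1}{2\pi i}\int Q_A(s)\,s^{m_l-1}w_{2,l}(s)\,ds.
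\end{aligned}
\end{align}

\begin{lemma} \label{rows}
The map $\lambda:V\to\mathbb C^{p+q}$ is bijective. There is exactly one
solution $Y$, and
\begin{align} \label{comb}
\widehat A(z)=\lambda(A)\,Y(z)\qquad\text{for every } A\in V.
\end{align}
\end{lemma}

\begin{proof}
The map $\lambda$ is injective by (\ref{vanish}). Since $V$ is given by
$n-q$ linear conditions on $n+p$ coefficients, we have $\dim V\ge p+q$.
So $\lambda$ is bijective.

To find the behavior of (\ref{hat}) at infinity, use
\[
\frac{z^{m_l}}{s-z}
=-\sum_{j=0}^{m_l-2}s^jz^{m_l-1-j}+s^{m_l-1}\frac{z}{s-z}.
\]
For $z=it$ the last fraction has modulus at most $1$ and tends to $-1$
as $t\to+\infty$. By dominated convergence, $\widehat A(it)D(it)^{-1}$
has a finite limit if and only if $A\in V$, and the limit is then
$\lambda(A)$. Thus (\ref{weak}) says precisely that, for each $j$, row
$j$ of $Y$ is $\widehat A$ with $A=\lambda^{-1}(\vec e_j)$. This gives
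existence and uniqueness, and (\ref{comb}) follows by linearity.
\end{proof}

\begin{remark} \label{moment}
Conditions (2) and (3) imply that
$DJD^{-1}=(Y_-D^{-1})^{-1}(Y_+D^{-1})$ is $I+O(1/x)$ as
$x\to\pm\infty$. Hence $x^{n_k+m_l-1}w_{1,k}(x)w_{2,l}(x)=O(x^{-2})$,
which gives the integrability assumed in section 2.2. Conversely, if $W$
is continuously differentiable and $W$, $W'$ decay faster than any
power, then the matrix of Lemma \ref{rows} satisfies (1)--(3), by the
usual properties of Cauchy transforms; see \cite[Section 3.2]{Dei}. Our
proofs do not depend on this converse.
\end{remark}

\subsection{Values at a real point}

\begin{lemma} \label{value}
Let $y\in\mathbb R$.
\begin{enumerate}
\item[\rm (a)] If $A(z)=(z-y)B(z)$ with $\deg B_k<n_k$, then
\[
\widehat A_+(y)=\frac{1}{2\pi i}
\begin{bmatrix}\vec 0&\displaystyle\int Q_B(s)\,\vec w_2(s)\,ds\end{bmatrix}.
\]
\item[\rm (b)] If the limit $Y_+(y)$ exists, then it is invertible.
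\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply dominated convergence in (\ref{hat}), using
$|s-y|\le|s-y-i\varepsilon|$.

(b) Suppose that $cY_+(y)=0$, and let $A=\lambda^{-1}(c)$. Then
$\widehat A_+(y)=0$ by (\ref{comb}). In particular $A(y)=0$, so
$A(z)=(z-y)B(z)$ with $\deg B_k<n_k$. Now $Q_B$ is orthogonal to each
$w_{2,l}$ by (a), and to $(s-y)s^jw_{2,l}(s)$ for $0\le j\le m_l-2$ by
(\ref{defV}). These functions span $G_{\vec m}$. So $B=0$ by
(\ref{vanish}), and $c=0$.
\end{proof}

Part (b) takes the place of the usual argument that $\det Y\equiv1$.
Splitting a polynomial into a constant and a multiple of $s-y$, as we
just did, is also a step in the proof in \cite{DK2}.

\section{The kernel}

By (\ref{hyp}) the pairing $\int fg\,dx$ of $F_{\vec n}$ with
$G_{\vec m}$ is non-degenerate. Choose bases $\phi_1,\ldots,\phi_n$ of
$F_{\vec n}$ and $\psi_1,\ldots,\psi_n$ of $G_{\vec m}$ that are dual to
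each other, and put
\begin{align} \label{defK}
K(x,y)=\sum_{j=1}^n\phi_j(x)\psi_j(y).
\end{align}
Testing on the basis elements gives the reproducing properties
\begin{align}
\int K(s,y)g(s)\,ds&=g(y)\qquad\text{for } g\in G_{\vec m}, \label{repG}\\
\int K(x,y)f(y)\,dy&=f(x)\qquad\text{for } f\in F_{\vec n}. \label{repF}
\end{align}
Only the first of these is needed for the main theorem.

\begin{theorem}[Daems and Kuijlaars] \label{theorem}
For every $y\in\mathbb R$ at which $Y_+(y)$ exists, and every real
$x\neq y$,
\[
K(x,y)=\frac{1}{2\pi i(x-y)}
\begin{bmatrix} \vec 0 & \vec w_2(y)\end{bmatrix}
Y_+^{-1}(y)\,Y_+(x)
\begin{bmatrix} \vec w_1(x) & \vec 0\end{bmatrix}^t .
\]
\end{theorem}

For a solution of (1)--(3) this covers every $y$. For rough weights it
covers almost every $y$, since the Cauchy transform of an integrable
function has boundary values almost everywhere. No such condition is
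needed at $x$, because only the polynomial columns of $Y_+(x)$ enter.

\begin{proof}
Fix $y$. Write $K(\cdot,y)=Q_B$ with $\deg B_k<n_k$, and put
$A(z)=(z-y)B(z)$. For $0\le j\le m_l-2$ the function
$(s-y)s^jw_{2,l}(s)$ belongs to $G_{\vec m}$ and vanishes at $y$. So
(\ref{repG}) shows that $A\in V$, and Lemma \ref{rows} gives
$\widehat A=\lambda(A)Y$.

We evaluate this identity at $y$ and at $x$. By Lemma \ref{value}(a),
and (\ref{repG}) with $g=w_{2,l}$,
\begin{align} \label{aty}
\lambda(A)\,Y_+(y)=\frac{1}{2\pi i}
\begin{bmatrix}\vec 0&\vec w_2(y)\end{bmatrix}.
\end{align}
By the definition of $A$,
\begin{align} \label{atx}
\lambda(A)\,Y_+(x)\begin{bmatrix}\vec w_1(x)&\vec 0\end{bmatrix}^t
=Q_A(x)=(x-y)K(x,y).
\end{align}
Solve (\ref{aty}) for $\lambda(A)$, which Lemma \ref{value}(b) permits,
and substitute in (\ref{atx}).
\end{proof}

The first $p$ entries of $\lambda(A)Y(x)$ are $(x-y)B(x)$. So the
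formula also holds for $x=y$, once the factor $x-y$ is cancelled from
these polynomials.

\section{The Christoffel-Darboux formula}

In section 4 we found $\lambda(A)$ from the value of $\widehat A$ at
$y$. Computing it from its definition (\ref{deflambda}) gives
\cite[Corollary 5.1]{DK2}.

\begin{corollary} \label{CD}
The linear forms below exist and are unique, and for all real $x$
and~$y$,
\begin{align} \label{CDformula}
(x-y)K(x,y)={}&\sum_{k=1}^p
Q^{(II,k)}_{\vec n+\vec e_k,\vec m}(x)\,
\widetilde Q^{(I,k)}_{\vec m,\vec n-\vec e_k}(y) \nonumber\\
&-\sum_{l=1}^q
Q^{(I,l)}_{\vec n,\vec m-\vec e_l}(x)\,
\widetilde Q^{(II,l)}_{\vec m+\vec e_l,\vec n}(y).
\end{align}
\end{corollary}

\begin{proof}
The conditions that define $Q^{(II,k)}_{\vec n+\vec e_k,\vec m}$ say
that $A\in V$ and $\lambda(A)=\vec e_k$. Those for
$Q^{(I,l)}_{\vec n,\vec m-\vec e_l}$ say that $A\in V$ and
$-2\pi i\lambda(A)=\vec e_{p+l}$. By Lemma \ref{rows} these forms exist
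uniquely, and for every $A\in V$,
\begin{align} \label{expand}
Q_A=\sum_k\lambda_k(A)\,Q^{(II,k)}_{\vec n+\vec e_k,\vec m}
-\sum_l2\pi i\lambda_{p+l}(A)\,Q^{(I,l)}_{\vec n,\vec m-\vec e_l}.
\end{align}
The forms with a tilde exist uniquely as well, since non-degeneracy of
the pairing is symmetric in $F_{\vec n}$ and $G_{\vec m}$.

Take the vector $A\in V$ with $Q_A(x)=(x-y)K(x,y)$ from the proof of
Theorem \ref{theorem}; its construction works for every $y$. Then
$\lambda_k(A)$ is the coefficient of $x^{n_k-1}w_{1,k}(x)$ in $K(x,y)$.
As a function of $y$ it lies in $G_{\vec m}$. By (\ref{repF}), its
integral against $f\in F_{\vec n}$ is the coefficient of
$x^{n_k-1}w_{1,k}$ in $f$. Hence it equals
$\widetilde Q^{(I,k)}_{\vec m,\vec n-\vec e_k}(y)$.

Next, (\ref{deflambda}) and (\ref{repG}) give
\[
2\pi i\lambda_{p+l}(A)
=y^{m_l}w_{2,l}(y)-\int K(s,y)\,s^{m_l}w_{2,l}(s)\,ds.
\]
As a function of $y$ the integral lies in $G_{\vec m}$, and the
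difference is orthogonal to $F_{\vec n}$ by (\ref{repF}). Hence the
difference equals $\widetilde Q^{(II,l)}_{\vec m+\vec e_l,\vec n}(y)$,
and (\ref{expand}) becomes (\ref{CDformula}).
\end{proof}

\begin{remark}
Comparing this computation with (\ref{aty}), we see that the entries of
$\begin{bmatrix}\vec 0&\vec w_2(y)\end{bmatrix}Y_+^{-1}(y)$ are
$2\pi i\,\widetilde Q^{(I,k)}_{\vec m,\vec n-\vec e_k}(y)$ and
$\widetilde Q^{(II,l)}_{\vec m+\vec e_l,\vec n}(y)$. In \cite{DK2} this
fact comes from the second Riemann-Hilbert problem and is an input to
the proof of (\ref{main}). Here it is a consequence.
\end{remark}

\begin{remark}
The same proof gives Delvaux's version \cite{Del} for a $p\times q$
weight matrix $W$ of any rank, with finite moments. Suppose that the
pairing $\int BWC^t\,ds$ of polynomial row vectors with $\deg B_k<n_k$
and $\deg C_l<m_l$ is non-degenerate. Take dual bases $B^{(j)}$,
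$C^{(j)}$ and put $\mathbf K(x,y)=\sum_jC^{(j)}(y)^tB^{(j)}(x)$. In
section 3 replace $Q_A\vec w_2$ by $AW$, and in the proof of Theorem
\ref{theorem} let $B$ be row $l$ of $\mathbf K(\cdot,y)$. Then
$\int BWC^t\,ds=C_l(y)$ takes the place of (\ref{repG}), and (\ref{aty})
holds with $\vec e_l$ in place of $\vec w_2(y)$. Therefore
\[
2\pi i(x-y)\mathbf K(x,y)=\begin{bmatrix}0&I_q\end{bmatrix}
Y_+^{-1}(y)\,Y_+(x)\begin{bmatrix}I_p&0\end{bmatrix}^t.
\]
\end{remark}

\section{Non-intersecting Brownian motions}

We end with the example that motivated \cite{DK2}. Let
$P(t,a,x)=(2\pi t)^{-1/2}e^{-(x-a)^2/(2t)}$. Take $n$ Brownian paths on
the time interval $[0,1]$, conditioned not to meet, of which $n_k$ start
at $a_k$ and $m_l$ end at $b_l$. The $a_k$ are distinct, and so are the
$b_l$. As explained in \cite[Section 6]{DK2}, the formula of Karlin and
McGregor \cite{KM} shows that the positions at a time $t\in(0,1)$ form a
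determinantal point process. Its kernel is (\ref{defK}) for the weights
\begin{align} \label{gauss}
w_{1,k}(x)=P(t,a_k,x),\qquad w_{2,l}(x)=P(1-t,b_l,x).
\end{align}
The next lemma is \cite[Lemma 6.1]{DK2}. We prove it by the classical
zero counting argument behind the total positivity of the Gaussian
kernel \cite{Kar}.

\begin{lemma}
The weights {\rm(\ref{gauss})} satisfy {\rm(\ref{hyp})}.
\end{lemma}

\begin{proof}
The $n$ functions $\partial_a^rP(t,a_k,\cdot)$ with $r<n_k$ span
$F_{\vec n}$, and the $n$ functions $\partial_b^jP(1-t,b_l,\cdot)$ with
$j<m_l$ span $G_{\vec m}$. All of them are in $L^2(\mathbb R)$, so it
suffices to show that the matrix of their pairings is invertible. By the
semigroup property its entries are
$\partial_a^r\partial_b^jP(1,a_k,b_l)$. A linear relation between its
rows, with real coefficients $c_{k,r}$, says that
\[
\sum_{k,r}c_{k,r}\,\partial_a^rP(1,a_k,b)
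=e^{-b^2/2}\sum_kS_k(b)e^{a_kb},\qquad\deg S_k<n_k,
\]
vanishes to order at least $m_l$ at each $b_l$. Unless all polynomials
$S_k$ are zero, such a sum has at most $n-1$ real zeros counted with
multiplicity \cite[Part V, Problem 75]{PS}. So all $S_k$ are zero. The
term with $c_{k,r}$ contributes a polynomial of exact degree $r$ to
$S_k$ if $c_{k,r}\ne0$, and therefore all $c_{k,r}$ are zero.
\end{proof}

These weights are smooth and decay rapidly, so $Y_+$ exists everywhere.
Theorem \ref{theorem} and Corollary \ref{CD} thus give the correlation
kernel of the Brownian paths at all points.

\begin{thebibliography}{99}

\bibitem{AFM}
C. \'Alvarez-Fern\'andez, U. Fidalgo Prieto and M. Ma\~nas,
Multiple orthogonal polynomials of mixed type: Gauss-Borel factorization
and the multi-component 2D Toda hierarchy,
Adv. Math. 227 (2011), 1451--1525; arXiv:1004.3916.

\bibitem{BK}
P.M. Bleher and A.B.J. Kuijlaars,
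Random matrices with external source and multiple orthogonal polynomials,
Int. Math. Res. Not. 2004, 109--129.

\bibitem{Chi}
T.S. Chihara, An Introduction to Orthogonal Polynomials,
Gordon and Breach, New York, 1978.

\bibitem{DK1}
E. Daems and A.B.J. Kuijlaars,
A Christoffel-Darboux formula for multiple orthogonal polynomials,
J. Approx. Theory 130 (2004); arXiv:math/0402031.

\bibitem{DK2}
E. Daems and A.B.J. Kuijlaars,
Multiple orthogonal polynomials of mixed type and non-intersecting
Brownian motions,
J. Approx. Theory 146 (2007), 91--114; arXiv:math/0511470.

\bibitem{Dei}
P. Deift, Orthogonal Polynomials and Random Matrices: A Riemann-Hilbert
Approach, Courant Lecture Notes 3, Amer. Math. Soc., Providence, 1999.

\bibitem{Del}
S. Delvaux,
Average characteristic polynomials for multiple orthogonal polynomial
ensembles,
J. Approx. Theory 162 (2010), 1033--1067; arXiv:0907.0156.

\bibitem{DuK}
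M. Duits and A.B.J. Kuijlaars,
The two-periodic Aztec diamond and matrix valued orthogonal polynomials,
J. Eur. Math. Soc. 23 (2021), 1075--1131; arXiv:1712.05636.

\bibitem{FIK}
A.S. Fokas, A.R. Its and A.V. Kitaev,
The isomonodromy approach to matrix models in 2D quantum gravity,
Comm. Math. Phys. 147 (1992), 395--430.

\bibitem{HR}
G. Heinig and K. Rost, Algebraic Methods for Toeplitz-like Matrices and
Operators, Birkh\"auser, Basel, 1984.

\bibitem{Kar}
S. Karlin, Total Positivity, Vol. I, Stanford University Press, 1968.

\bibitem{KM}
S. Karlin and J. McGregor, Coincidence probabilities,
Pacific J. Math. 9 (1959), 1141--1164.

\bibitem{LBC}
G. Labahn, B. Beckermann and S. Cabay,
Inversion of mosaic Hankel matrices via matrix polynomial systems,
Linear Algebra Appl. 221 (1995), 253--279.

\bibitem{PS}
G. P\'olya and G. Szeg\H{o}, Problems and Theorems in Analysis II,
Springer, New York, 1976.

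\bibitem{VA}
W. Van Assche,
Nearest neighbor recurrence relations for multiple orthogonal polynomials,
J. Approx. Theory 163 (2011), 1427--1448; arXiv:1104.3778.

\bibitem{VAGK}
W. Van Assche, J.S. Geronimo and A.B.J. Kuijlaars,
Riemann-Hilbert problems for multiple orthogonal polynomials,
in: Special Functions 2000 (J. Bustoz et al., eds.),
Kluwer, Dordrecht, 2001, pp. 23--59.

\end{thebibliography}

\end{document}
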